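\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ALF}{\mathrm{ALF}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
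\newcommand{\cS}{\mathcal{S}}

\title{Sharp mass inequalities for Hermitian ALF metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kerr, Taub-bolt and Chen-Teo metrics are unstable critical points of the functional $\lambda_{\ALF}$, so the mass relative to them can be negative. We prove that for every ALF metric invariant under their bounded Killing field, $\lambda_{\ALF}$ is bounded above by an explicit function of the periods of a self-dual harmonic form. No closeness to the instanton is assumed. This gives a positive relative mass theorem at fixed periods. It also shows that, among circle-invariant metrics, Euclidean Schwarzschild is the exact mountain pass between the Kaluza-Klein vacuum and the metrics of negative mass, and it gives a barrier for the Ricci flow. Finally, we prove the positive relative mass theorem for all hyperk\"ahler ALF metrics, without symmetry, answering a question of Kim and Ozuch.
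\end{abstract}

\maketitle

\section*{Introduction}

Ricci-flat ALF $4$-manifolds are expected to model infinite-time singularities of the Ricci flow. Kim and Ozuch \cite{KO25} attached to such a metric $g_0$ a relative mass $m(g,g_0)$ and a functional $\lambda_{\ALF}(g,g_0)$ whose gradient flow is the Ricci flow. When $R_g\ge 0$ one has $m\ge-\lambda_{\ALF}$. An upper bound for $\lambda_{\ALF}$ is therefore both a mass inequality and a global stability statement.

The local picture is by now well understood. The Kerr, Taub-bolt and Chen-Teo metrics are conformally K\"ahler and unstable \cite{GPY82,BO23,KO25}. More generally, a Ricci-flat ALF metric with a bounded Killing field is stable only if it is locally hyperk\"ahler \cite{Ozu26}. Instability produces scalar-flat metrics of smaller mass \cite{DK24}.

Much less is known far from $g_0$. On the Schwarzschild manifold $\RR^2\times S^2$ the mass of scalar-flat metrics is not even bounded below \cite{BH91}, a fact closely related to Witten's decay of the Kaluza-Klein vacuum \cite{Wit82}. The positive mass theorems for scalar curvature in \cite{Dai04,Min09,KW25} have hypotheses that exclude this manifold. This leaves the following problem.

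\begin{question}
What replaces the positive mass theorem for an unstable ALF metric?
\end{question}

\subsection*{A sharp upper bound for $\lambda_{\ALF}$}

Let $(M,g_0)$ be a Hermitian, non-K\"ahler, Ricci-flat ALF manifold. By \cite{BG23,Li23} it is Kerr (which includes Schwarzschild), Taub-bolt, Chen-Teo, or Taub-NUT with the reversed orientation. It has a Killing field $K$ with $|K|\to1$ at infinity, whose zero set we denote by $Z$. For Schwarzschild and Taub-bolt, $Z$ is a sphere. Otherwise $Z$ is finite, and $K$ has weights $(a_p,b_p)$ at $p\in Z$, with signs fixed in Section \ref{sec:setup}.

We call a metric $g$ on $M$ \emph{admissible} if it is $K$-invariant and, for some $\sigma>\frac12$,
\[
|\nabla^j(g-g_0)|=O(r^{-\sigma-j})\qquad\text{for all }j\ge0 .
\]
We will see that an admissible metric has a unique invariant self-dual harmonic $L^2$ form $\omega$ with a moment map $\phi$ satisfying $\iota_K\omega=-d\phi$ and $r\phi\to1$. The function $\phi$ is positive. We define the \emph{radii} of $g$ by
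\[
\varrho_g:=1/\phi|_Z ,
\]
and write $\varrho_0$ for the radii of $g_0$. The radii encode the periods of $\omega$, and prescribing them amounts to $b_2(M)$ conditions. Set
\[
\cQ(g):=
\begin{cases}
16\pi^2(\varrho_g-\varrho_0)^2 &\text{if $Z$ is a sphere},\\[4pt]
\displaystyle -8\pi^2\sum_{p\in Z}\Big(\frac1{a_p}+\frac1{b_p}\Big)\frac{(\varrho_g(p)-\varrho_0(p))^2}{\varrho_g(p)} &\text{if $Z$ is finite}.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Every admissible metric satisfies
\[
\lambda_{\ALF}(g,g_0)\le \cQ(g).
\]
In particular $m(g,g_0)\ge-\cQ(g)$ if $R_g\ge0$. If equality holds in either inequality, then $g$ is scalar-flat and $\phi^2g$ is K\"ahler. For Schwarzschild and Taub-bolt, equality is attained at every possible value of $\varrho_g$.
\end{theorem}

Thus an admissible metric can lower the mass only by changing its periods, however far it is from $g_0$.

\begin{theorem}[Positive relative mass at fixed periods]\label{thm:pmt}
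Let $g$ be admissible with $\varrho_g=\varrho_0$. Then $\lambda_{\ALF}(g,g_0)\le0$, and $m(g,g_0)\ge0$ if $R_g\ge 0$. Equality forces $g$ to be Ricci-flat and conformally K\"ahler. For Schwarzschild and Taub-bolt, it forces $g$ to be isometric to $g_0$.
\end{theorem}

The closest earlier result is due to Alaee, Khuri and Kunduri \cite{AKK26}. They assume a $T^2$ symmetry and compare $g$ with the Ricci-flat metric having the same rod data, which in general has cone singularities. Their theorem covers all simply connected toric topologies, and its equality case is Ricci-flat. Theorem \ref{thm:main} is limited to the Hermitian instantons, but it needs only one Killing field and it remains sharp along families that are not Ricci-flat. For Schwarzschild, Taub-bolt, and the Kerr and Chen-Teo metrics with periodic $K$, admissible metrics have only a circle symmetry. When $K$ is not periodic they are automatically toric.

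A different lower bound for the mass, in terms of a Dirac capacity, is given in \cite{Neg26}. As recalled there, examples of Horowitz and Lu show that the area of $Z$ does not bound the mass from below. So $\varrho_g$ cannot be replaced by the area radius.

\subsection*{The Schwarzschild barrier and Ricci flow}

Let $g_0$ be the Schwarzschild metric whose circle at infinity has length $\ell$. Then $\varrho_0=\ell/4\pi$, and $m(g):=m(g,g_0)+\ell^2$ is the mass relative to the flat metric on $\RR^3\times S^1$. The radius is a conformal capacity:
\begin{equation}\label{eq:capacity}
\varrho_g=\frac{4\pi\ell}{\cE(g)},\qquad 
\cE(g):=\inf\Big\{\int_M|F|_g^2\,dV_g \;:\; F\in\Omega^2(M),\ dF=0,\ \int_{S^2}F=4\pi\Big\}.
\end{equation}

Brill and Horowitz \cite{BH91} used the Euclidean Reissner-Nordstr\"om metrics to reach negative mass. Along this family the mass rises from $0$ to $\ell^2$, which it attains at the Schwarzschild metric, and then decreases to $-\infty$. No circle-invariant path does better.

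\begin{theorem}\label{thm:barrier}
Every admissible metric on $\RR^2\times S^2$ with $R_g\ge0$ satisfies the sharp inequality
\[
m(g)\ge 8\pi\varrho_g(\ell-2\pi\varrho_g).
\]
Consider a path of such metrics, continuous in the uniform norm, that starts with $\varrho_g<\ell/4\pi$ and ends with $m(g)\le0$. Then $\sup m\ge\ell^2$ along the path. If $\sup m=\ell^2$, the path passes through the Schwarzschild metric.
\end{theorem}

The Ricci flow preserves the mass, so Theorem \ref{thm:main} constrains it for as long as it exists.

\begin{corollary}\label{cor:flow}
Let $g_0$ be as in Theorem \ref{thm:main}. Let $g(t)$, $t\in[0,T)$, be a Ricci flow whose curvature is bounded on compact time intervals. Suppose that $g(0)$ is admissible, $R_{g(0)}\ge0$ and $m(g(0),g_0)=-\delta<0$. Then $\cQ(g(t))\ge\delta$ for all $t$.

In the Schwarzschild case, $4\pi\varrho_{g(t)}-\ell$ never changes sign and has absolute value at least $\sqrt\delta$. Hence $g(t)$ stays a definite $C^0$ distance from $g_0$, even modulo diffeomorphisms and conformal changes.
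\end{corollary}

\subsection*{Hyperk\"ahler metrics}

Kim and Ozuch asked whether the relative mass is nonnegative for every hyperk\"ahler ALF metric. The cases with flat ends are treated in \cite{Dai04,Min09,KO25}. The general case follows from Witten's argument \cite{Wit81} and the cutoff procedure used for Theorem \ref{thm:main}.

\begin{theorem}\label{thm:hk}
Let $(M,g_0)$ be a hyperk\"ahler ALF $4$-manifold, of cyclic or dihedral type. Let $g$ be any metric on $M$ with $R_g\ge0$ and $|\nabla^j(g-g_0)|=O(r^{-\sigma-j})$ for some $\sigma>\frac12$ and all $j\ge 0$. Then $m(g,g_0)\ge0$ and $\lambda_{\ALF}(g,g_0)\le0$. Equality holds in either if and only if $g$ is hyperk\"ahler.
\end{theorem}

In contrast, the proof of Theorem \ref{thm:main} uses the Killing field in an essential way, and we have not been able to remove it. Since \eqref{eq:capacity} makes sense for every metric, one can ask the following.

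\begin{question}
Does Theorem \ref{thm:barrier} hold without the circle symmetry?
\end{question}

\subsection*{Idea of the proof}

We test $\lambda_{\ALF}$ with the function $w=2^{-1/4}|\omega|^{1/2}/\phi$. This choice comes from K\"ahler geometry. LeBrun \cite{LeB16} showed that conformally K\"ahler Einstein-Maxwell metrics are critical for the Einstein-Hilbert functional at fixed self-dual periods. On compact K\"ahler manifolds, the total scalar curvature of the metric rescaled by $\phi^{-2}$ is a cohomological invariant \cite{AM19,FO18}. This is a weighted analogue of Blair's formula for almost K\"ahler metrics \cite{Bla91}.

For a general metric the form $\omega$ has zeros, and these formulas do not apply. We use instead the Gauss-Bonnet theorem on the level sets of $\phi$ modulo $K$, in the manner of Stern \cite{Ste22}. A localization argument in the style of \cite{DH82} shows that these level sets are connected, so the zeros of $\omega$ can only improve the inequality.

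\subsection*{Organization of the paper}

Section \ref{sec:setup} recalls the Hermitian ALF metrics and the functional $\lambda_{\ALF}$. Section \ref{sec:moment} constructs $\omega$ and $\phi$. Section \ref{sec:identity} proves the scalar curvature identity, and Section \ref{sec:proof} deduces Theorems \ref{thm:main} and \ref{thm:pmt}. Section \ref{sec:flow} treats the Schwarzschild barrier and the Ricci flow, and Section \ref{sec:hk} the hyperk\"ahler case. The appendix gives the analogue of Theorem \ref{thm:pmt} for the Page and Chen-LeBrun-Weber metrics.

\section{Hermitian ALF metrics}\label{sec:setup}

We use $\Delta=\div\nabla$ and $|e^1\wedge e^2|=1$. We write $u=O_\infty(r^{-s})$ if $|\nabla^ju|=O(r^{-s-j})$ for all $j\ge0$. \emph{Invariant} always means invariant under the flow of $K$. We may assume that $\sigma\in(\frac12,1)$.

\subsection{The instantons}

\begin{assumption}\label{ass}
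In Sections \ref{sec:setup}--\ref{sec:flow}, $(M,g_0)$ is a Kerr, Taub-bolt, Chen-Teo or Taub-NUT manifold, oriented so that it is Hermitian and not K\"ahler. We use the following known properties; see \cite[Sections 1--2]{BG23} and \cite{AA24}.
\begin{enumerate}
\item There is a function $\phi_0>0$ such that $\phi_0^2g_0$ is K\"ahler, with K\"ahler form $\omega_0$ and scalar curvature $6k\phi_0$ for a constant $k\ne0$. The Killing field $K$ satisfies $\iota_K\omega_0=-d\phi_0$.
\item The universal cover of the end is a principal $\RR$- or $S^1$-bundle, generated by $K$, over the exterior of a ball in $\RR^3$. It has a connection form $\eta$ pulled back from $S^2$, and with $r=|x|$,
\[
g_0=dx^2+\eta^2+O_\infty(r^{-1}),\qquad \phi_0=r^{-1}+O_\infty(r^{-2}).
\]
Deck transformations preserve $\eta$ and act on $\RR^3$ by rotations.
\item $(M,\omega_0)$ is simply connected and toric, and $K$ belongs to the Lie algebra of the torus. The moment image is a compact convex polygon with one edge removed. The function $\phi_0$ is affine on it and vanishes on the removed edge.
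\end{enumerate}
\end{assumption}

Let $Z_0\subset Z$ be the set where $\phi_0$ is maximal. It is a point or a sphere. At an isolated point $p$ of $Z$ we define the weights by
\[
\phi_0=\phi_0(p)-\tfrac12\big(a_p|z_1|^2+b_p|z_2|^2\big)+O(|z|^3)
\]
in unitary coordinates for $\phi_0^2g_0$. Since the polygon is convex,
\begin{equation}\label{eq:saddle}
a_pb_p<0\qquad\text{for all }p\in Z\setminus Z_0 .
\end{equation}
In terms of the K\"ahler metric, $R_{g_0}=0$ reads $k\phi_0^3+\phi_0\Delta\phi_0-2|d\phi_0|^2=0$. Evaluating at $p$ gives
\begin{equation}\label{eq:weights}
(a_p+b_p)\,\varrho_0(p)^2=k/2 .
\end{equation}

From now on, an \emph{edge} is an edge $e$ of the polygon on which $\phi_0$ is not constant. Its preimage is an invariant surface $S_e$, on which the nontrivial orbits of $K$ have a common period $\ell_e$. The edges form two chains descending from $Z_0$ to infinity. We denote the upper and lower ends of $e$ by $e^+\in Z$ and $e^-\in Z\cup\{\infty\}$. At an isolated zero $p$,
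\begin{equation}\label{eq:periods}
\sum_{e^+=p}\ell_e-\sum_{e^-=p}\ell_e=2\pi\Big(\frac1{a_p}+\frac1{b_p}\Big).
\end{equation}

The set $Z_0$ is a sphere only for Schwarzschild and Taub-bolt.\footnote{For Kerr and Taub-NUT this is clear from the explicit metrics. The Chen-Teo polygon is a pentagon, and its two unbounded surfaces $S_e$ have the same period by Assumption \ref{ass}(2). If $Z_0$ were a sphere, all three edges would have the same period. The remaining zero would then have $a_p+b_p=0$, contradicting \eqref{eq:weights}.} In these cases $Z=Z_0$, the field $K$ has a period $\ell$, and there are two edges, both with $\ell_e=\ell$. The two metrics belong to the family
\begin{equation}\label{eq:family}
g_b=\frac{dr^2}{U}+U\eta^2+(r^2-n^2)g_{S^2},\qquad 
U=\frac{(r-b)^2+\frac{4\pi}{\ell}(b^2-n^2)(r-b)}{r^2-n^2},
\end{equation}
where $r\ge b>|n|$ and $d\eta=-2n\,dA_{S^2}$. Here $n=0$ for Schwarzschild, and $n=\pm\ell/8\pi$ for the two orientations of Taub-bolt.

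Each $g_b$ is smooth and scalar-flat, and $b=\ell/4\pi$ gives the instanton $g_0$. We regard $g_b$ as an admissible metric through a radial diffeomorphism that is the identity for large $r$. With $\phi=1/(r-n)$, the form
\begin{equation}\label{eq:familyform}
\omega=d(\phi\eta)-dA_{S^2}=-\phi^2\big(dr\wedge\eta+(r^2-n^2)dA_{S^2}\big)
\end{equation}
is closed and self-dual for $g_b$. So the radius of $g_b$ is $b-n$, and $\varrho_0=\ell/4\pi-n$.

\subsection{The functional $\lambda_{\ALF}$}

This subsection uses no symmetry and applies to any Ricci-flat ALF metric $g_0$. For $h=g-g_0=O_\infty(r^{-\sigma})$, put
\[
m_L(g)=\int_{\{r=L\}}(\div h-d\Tr h)(\nu)\,dA ,
\]
where the operators and the outer normal $\nu$ are those of $g_0$. Since $\Ric_{g_0}=0$,
\begin{equation}\label{eq:linearR}
R_g\,dV_g=\big[\div(\div h-d\Tr h)+O(r^{-2-2\sigma})\big]dV_{g_0},
\end{equation}
and the error term is integrable. So for $u\in H^1_{\loc}$ with $u-1=O_\infty(r^{-\sigma})$ near infinity, the limit
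\[
\cF_c(g,u):=\lim_{L\to\infty}\Big[\int_{\{r\le L\}}\big(c|\nabla u|_g^2+R_gu^2\big)dV_g-m_L(g)\Big]
\]
exists. The region $\{r\ge j\}$ contributes $O(j^{1-2\sigma})$ to it, which proves the next lemma.

\begin{lemma}\label{lem:cutoff}
Suppose that $(g_j,u_j)=(g,u)$ on $\{r\le j\}$, and that $g_j-g_0$ and $u_j-1$ are $O_\infty(r^{-\sigma})$ uniformly in $j$. Then $\cF_c(g_j,u_j)\to\cF_c(g,u)$.
\end{lemma}

Following \cite{KO25}, we define
\[
\lambda_{\ALF}(g,g_0):=\inf_u\cF_4(g,u)\in[-\infty,\infty),\qquad m(g,g_0):=\lim_{L\to\infty}m_L(g).
\]
By Lemma \ref{lem:cutoff} and smoothing, the infimum may be taken over $u-1\in C_c^\infty(M)$. If $R_g\ge0$, then $m(g,g_0)$ exists in $(-\infty,\infty]$ by \eqref{eq:linearR}, and
\begin{equation}\label{eq:mlambda}
m(g,g_0)\ge-\lambda_{\ALF}(g,g_0).
\end{equation}
We extend $r$ to a positive function on $M$. We will use the Hardy inequality $\int r^{-2}\xi^2\le C\int|\nabla\xi|^2$ for compactly supported $\xi$; see \cite[Section 4]{KO25}. We fix cutoffs $\zeta_j=\zeta(r/j)$, equal to $1$ on $\{r\le j\}$ and to $0$ on $\{r\ge 2j\}$.

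\section{Moment maps of self-dual harmonic forms}\label{sec:moment}

Let $\omega$ be a closed invariant $2$-form. Since $M$ is simply connected, $\iota_K\omega=-d\phi$ for an invariant function $\phi$.

\begin{proposition}\label{prop:moment}
Let $g$ be admissible. The space of closed invariant self-dual $L^2$ forms is a line. It is spanned by a unique form $\omega$ having a moment map $\phi$ with $r\phi\to1$. Moreover:
\begin{enumerate}
\item $\phi-\phi_0=O_\infty(r^{-1-\sigma})$ and $\omega-\omega_0=O_\infty(r^{-2-\sigma})$.
\item $0<\phi<\phi(Z_0)$ on $M\setminus Z_0$, and the regular level sets $Y_t=\{\phi=t\}$ are connected.
\item If $Z_0$ is a sphere, then $\omega$ does not vanish on $Z_0$.
\item If $h$ is invariant and compactly supported, then $\varrho_{g+sh}=\varrho_g+O(s)$.
\end{enumerate}
\end{proposition}

We first record two formulas. Let $\theta$ be any invariant $1$-form on $M\setminus Z$ with $\theta(K)=1$, and let $u=\phi-t$ for a constant $t$. The form $\omega-d(u\theta)$ is annihilated by $\iota_K$, so its square is zero. Therefore
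\begin{equation}\label{eq:transgression}
\omega\wedge\omega=d\big(2u\,\theta\wedge\omega-u^2\,\theta\wedge d\theta\big).
\end{equation}
At an isolated zero $p$ we have the standard limit
\begin{equation}\label{eq:residue}
\lim_{\epsilon\to0}\int_{\partial B_\epsilon(p)}\theta\wedge d\theta=\frac{4\pi^2}{a_pb_p}.
\end{equation}

Now suppose that $\omega$ is self-dual, and take $V=|K|_g^2$ and $\theta=K^\flat/V$. Then
\begin{equation}\label{eq:omegaphi}
\omega=d\phi\wedge\theta+*(d\phi\wedge\theta),\qquad 2|d\phi|^2=V|\omega|^2 .
\end{equation}
On $M\setminus Z$ the equation $d\omega=0$ becomes
\begin{equation}\label{eq:L}
\cL\phi:=\Delta\phi-V^{-1}\langle dV+\varpi,d\phi\rangle=0,
\end{equation}
where $\varpi=\pm *(K^\flat\wedge dK^\flat)$ is the twist form. The sign will play no role. The operator $\cL$ is singular on $Z$, and the following lemma replaces the maximum principle there.

\begin{lemma}\label{lem:max}
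Let $\omega$ be closed, invariant and self-dual, and let $t$ be a regular value of $\phi$. Then every relatively compact component $D$ of $\{\phi\ne t\}$ contains $Z_0$.
\end{lemma}

\begin{proof}
Suppose not. Then $\overline D$ is disjoint from $Z_0$. Integrate \eqref{eq:transgression} over $D$ with small balls around the zeros of $K$ removed. Since $u=0$ on $\partial D$, \eqref{eq:residue} gives
\[
\int_D|\omega|^2\,dV_g=\sum_{p\in Z\cap D}\frac{4\pi^2u(p)^2}{a_pb_p}.
\]
The right side is nonpositive by \eqref{eq:saddle}. The left side is positive because $\phi$ is not constant on $D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moment}]
\emph{Existence.} Let $\cB$ be the $L^2$ closure of the differentials of compactly supported $1$-forms. Let $F$ be the $g$-orthogonal projection of $\omega_0$ to $\cB^\perp$. It is closed, coclosed and invariant, and $\int F\wedge F=\int\omega_0\wedge\omega_0>0$. So $F^+$ is a nonzero closed invariant self-dual $L^2$ form.

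\emph{Asymptotics.} Let $\omega$ be any such form. On the end, $\phi$ descends to a function on the exterior of a ball in $\RR^3$ with $d\phi\in L^2$, and \eqref{eq:L} reads
\[
\Delta_{\RR^3}\phi=O_\infty(r^{-\sigma})*\partial^2\phi+O_\infty(r^{-1-\sigma})*\partial\phi .
\]
Interior estimates give $d\phi=O_\infty(r^{-3/2})$. We fix the additive constant so that $\phi=O_\infty(r^{-1/2})$. The right side is then $O_\infty(r^{-5/2-\sigma})$, which is integrable. The Newtonian potential gives $\phi=c/r+O_\infty(r^{-1/2-\sigma})$, and a second application gives
\begin{equation}\label{eq:expansion}
\phi=c/r+O_\infty(r^{-1-\sigma}).
\end{equation}

\emph{Positivity.} Change the sign of $\omega$ so that $\phi(Z_0)\ge0$. Lemma \ref{lem:max} gives $0\le\phi\le\phi(Z_0)$. Both inequalities are strict on the connected set $M\setminus Z$, by the strong maximum principle. Equality at a point of $Z\setminus Z_0$ would give a strict local extremum, which Lemma \ref{lem:max} excludes.

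For large $r$, the function $r^{-1}+r^{-1-\sigma/2}$ is a subsolution of $\cL$. Comparing $\phi$ with a small multiple of it shows that $c>0$. Hence the linear map $\omega\mapsto c$ is injective, and the space of forms is a line. We normalize $c=1$. Then (1) follows from \eqref{eq:expansion} and \eqref{eq:omegaphi}.

\emph{Level sets.} Let $t\in(0,\phi(Z_0))$ be regular. By Lemma \ref{lem:max}, the set $\{\phi>t\}$ is connected, and $\{\phi<t\}$ has only its unbounded component. Since $H_1(M)=0$, the Mayer-Vietoris sequence shows that $Y_t$ is connected. This proves (2).

\emph{Behavior at a fixed sphere.} Let $d$ be the distance to $Z_0$, and $\kappa=2\pi/\ell$. Both $\Delta V$ and $|dV|^2/V$ equal $4\kappa^2+O(d)$, and $\varpi=O(d^2)$. Thus $\cL V=O(d)$, while
\[
\cL V^{5/4}=\tfrac54V^{1/4}\cL V+\tfrac5{16}V^{-3/4}|dV|^2\ge C^{-1}d^{1/2}.
\]
So $V+V^{5/4}$ is a subsolution near $Z_0$. The maximum principle gives $\phi\le\phi(Z_0)-\epsilon V$ there, for some $\epsilon>0$. If $\omega$ vanished at a point of $Z_0$, then \eqref{eq:omegaphi} would give $\phi(Z_0)-\phi=O(d^3)$ along a normal geodesic. This proves (3).

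\emph{Dependence on $g$.} Let $F_s$ be the $(g+sh)$-orthogonal projection of $\omega$ to $\cB^\perp$. Then $F_s^+-\omega=O(s)$ in $L^2$, and hence locally smoothly by elliptic estimates. Outside the support of $h$, the difference of the moment maps solves \eqref{eq:L}, and the estimates leading to \eqref{eq:expansion} are linear in the $L^2$ norm. So the coefficient $c$ and the values on $Z$ change by $O(s)$. This proves (4).
\end{proof}

Put $\phi(\infty)=0$. With a fixed orientation of $S_e$ we have $\int_{S_e}\omega=\ell_e(\phi(e^+)-\phi(e^-))$. This is the sense in which the radii encode the periods of $\omega$. The periods satisfy one linear relation.

\begin{lemma}\label{lem:relation}
If $Z$ is finite, then
\[
\sum_{p\in Z}\frac{\phi(p)-\phi_0(p)}{a_pb_p}=0 .
\]
If $Z$ is a sphere, oriented by $\omega_0$, then $A:=\int_Z\omega=4\pi(1+2n/\varrho_g)$, and $A>0$.
\end{lemma}

\begin{proof}
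Let $\dot\omega=\omega-\omega_0$ and $\dot\phi=\phi-\phi_0$, and take $\theta=g_0(K,\cdot)/g_0(K,K)$. The $3$-form
\[
\theta\wedge\big(\dot\omega-d(\dot\phi\,\theta)\big)=\theta\wedge(\dot\omega-\dot\phi\,d\theta)
\]
is closed on $M\setminus Z$, because its differential is a $4$-form annihilated by $\iota_K$. Its integral over $\{r=L\}$ tends to $0$ by Proposition \ref{prop:moment}(1). If $Z$ is finite, Stokes' theorem and \eqref{eq:residue} give the claim.

If $Z$ is a sphere, then $\theta=\eta$, and we obtain $\int_Z(\dot\omega-\dot\phi\,d\eta)=0$. Together with \eqref{eq:familyform} this gives the value of $A$. Along $Z$, the invariant forms $\omega$ and $\omega_0$ split into tangential and normal parts. The normal parts have the same sign, since both moment maps are maximal on $Z$. Both forms have positive square, so the tangential parts have the same sign as well. Hence $A>0$.
\end{proof}

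\section{A weighted scalar curvature identity}\label{sec:identity}

In this section $g$ is an invariant metric, and $\omega$ is a closed invariant self-dual form with moment map $\phi>0$. We put
\[
v=2^{-1/4}|\omega|_g^{1/2},\qquad w=v/\phi,\qquad \tilde g=v^2g .
\]
Where $\omega\ne0$, the pair $(\tilde g,\omega)$ is almost K\"ahler. For $(g_0,\omega_0)$ we have $v=\phi_0$ and $w=1$.

\subsection{The local identity}

On $\{d\phi\neq0\}$, let $\cK$ be the Gauss curvature of the metric induced by $\tilde g$ on the local quotients of the level sets of $\phi$ by $K$.

\begin{proposition}\label{prop:identity}
On $\{d\phi\ne0\}$ there are a function $\cS\ge0$ and a vector field $X$, given by \eqref{eq:S} and \eqref{eq:X}, such that
\begin{equation}\label{eq:identity}
\big(6|\nabla w|_g^2+R_gw^2\big)dV_g=\phi^{-2}(2\cK-\cS)\,dV_{\tilde g}+(\div_gX)\,dV_g .
\end{equation}
The function $\cS$ vanishes identically if and only if $(\tilde g,\omega)$ is K\"ahler.
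\end{proposition}

\begin{proof}
Let $\Theta=N^2=|K|^2_{\tilde g}=|d\phi|_{\tilde g}^2$. On a local quotient by $K$, use $\phi$ and two coordinates $x$ that are constant along $\nabla\phi$. Then
\[
\tilde g=\Theta^{-1}d\phi^2+\Theta\,\theta^2+\gamma,\qquad \omega=d\phi\wedge\theta+\mu,
\]
where $\gamma$ is a family of metrics in the variables $x$, with area form $\mu$ and Hodge star $\star$. A prime denotes $\partial_\phi$, and we write $\mu'=q\mu$. The equations $d\omega=0$ and $dd\theta=0$ give
\[
d\theta=\mu'+d\phi\wedge\beta,\qquad \mu''=d_x\beta,
\]
for a family $\beta$ of $1$-forms in the variables $x$.

Let $\bar g=\Theta^{-1}d\phi^2+\gamma$ be the quotient metric, and let $\gamma_0'$ be the trace-free part of $\gamma'$. The level sets in the quotient have lapse $N^{-1}$ and second fundamental form $\frac12N\gamma'$. O'Neill's formula and the Gauss and Riccati equations give
\begin{align*}
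R_{\tilde g}&=R_{\bar g}-2N^{-1}\Delta_{\bar g}N-\tfrac12\Theta\big(q^2+\Theta|\beta|^2\big),\\
R_{\bar g}&=2\cK+2\Delta_\gamma\log N-2|d_x\log N|^2-2N(Nq)'-\tfrac32\Theta q^2-\tfrac14\Theta|\gamma_0'|^2,\\
2N^{-1}\Delta_{\bar g}N&=\Theta''+q\Theta'+2\Delta_\gamma\log N .
\end{align*}
Combining them, and using $\mu''=(q'+q^2)\mu$, we find
\[
R_{\tilde g}\,\mu=\Big(2\cK-\tfrac14\Theta|\gamma_0'|^2-\tfrac12\Theta^2\big(|\beta|^2+|d_x\Theta^{-1}|^2\big)\Big)\mu-(\Theta\mu)''-\Theta\mu'' .
\]
Now $\Theta\mu''=d_x(\Theta\beta)+\Theta^2\langle\beta,\star d_x\Theta^{-1}\rangle\mu$. Hence
\begin{equation}\label{eq:Rtilde}
R_{\tilde g}\,\mu=(2\cK-\cS)\mu-(\Theta\mu)''-d_x(\Theta\beta),
\end{equation}
where
\begin{equation}\label{eq:S}
\cS=\tfrac14\Theta|\gamma_0'|^2+\tfrac12\Theta^2\big|\beta+\star d_x\Theta^{-1}\big|^2 .
\end{equation}
The equations $\gamma_0'=0$ and $\beta=-\star d_x\Theta^{-1}$ are exactly the integrability conditions in LeBrun's ansatz for K\"ahler metrics with a Killing field \cite[Section 2]{LeB91}. This proves the last assertion.

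We have $dV_{\tilde g}=d\phi\wedge\theta\wedge\mu$ and $(\tilde\Delta\phi)\mu=(\Theta\mu)'$. Let $T$ be the vector field orthogonal to $K$ and $\nabla\phi$ with $\iota_T\mu=\Theta\beta$. Then \eqref{eq:Rtilde} says
\[
R_{\tilde g}=2\cK-\cS-\div_{\tilde g}W,\qquad W=\Theta^{-1}(\tilde\Delta\phi)\tilde\nabla\phi+T .
\]
Since $d\phi(W)=\tilde\Delta\phi$, it follows that
\[
6|\tilde\nabla\phi^{-1}|^2_{\tilde g}+R_{\tilde g}\phi^{-2}=\phi^{-2}(2\cK-\cS)-\div_{\tilde g}\big(\phi^{-2}W+2\phi^{-3}\tilde\nabla\phi\big).
\]
Finally, $v^3R_{\tilde g}=-6\Delta_g v+R_gv$ gives
\[
\big(6|\nabla w|_g^2+R_gw^2\big)dV_g=\big(6|\tilde\nabla\phi^{-1}|^2_{\tilde g}+R_{\tilde g}\phi^{-2}\big)dV_{\tilde g}+6\div_g(\phi^{-2}v\nabla v)\,dV_g .
\]
So \eqref{eq:identity} holds with
\begin{equation}\label{eq:X}
X=6\phi^{-2}v\nabla v-v^4\big(\phi^{-2}W+2\phi^{-3}\tilde\nabla\phi\big).
\end{equation}
\end{proof}

\subsection{Integration across the critical set}

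Assume from now on that $\phi\to0$ at infinity and that $(\omega,\phi)$ satisfies (2) and (3) of Proposition \ref{prop:moment}. For a regular value $t$, put
\[
\chi(t)=\frac1{2\pi}\int_{Y_t}\cK\,\theta\wedge\mu .
\]
Let $t_*=\phi(Z_0)$. Let $A$ be the $\tilde g$-area of $Z_0$, which is $0$ if $Z_0$ is a point and $|\int_{Z_0}\omega|$ if it is a sphere.

\begin{proposition}\label{prop:integrated}
We have $w\in H^1_{\loc}(M)$, and for every regular value $t\in(0,t_*)$,
\begin{multline*}
\int_{\{\phi>t\}}\big(6|\nabla w|_g^2+R_gw^2\big)dV_g+\int_{\{\phi>t\}}\phi^{-2}\cS\,dV_{\tilde g}\\
=4\pi\int_t^{t_*}\frac{\chi(s)}{s^2}\,ds+\frac{4\pi A}{t_*^2}+\int_{Y_t}\langle X,\nu\rangle\,dA_g ,
\end{multline*}
where $\nu$ is the outer normal of $\{\phi>t\}$.
\end{proposition}

\begin{proof}
All estimates below are on a fixed compact set. A self-dual harmonic form satisfies the refined Kato inequality $|\nabla|\omega||^2\le\frac23|\nabla\omega|^2$ \cite{Sea91}. For $f=(|\omega|^2+\epsilon)^{1/2}$, the Weitzenb\"ock formula therefore gives
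\[
\Delta f\ge\frac{|\nabla\omega|^2}{3f}-C .
\]
Integrate against a cutoff and let $\epsilon\to0$. We find that $|\nabla\omega|^2/|\omega|$ is locally integrable, and hence that $w\in H^1_{\loc}$.

Put $\Lambda=|\nabla\omega|/|\omega|+1/|K|$. Then $|\omega|\Lambda^2$ is locally integrable away from a fixed sphere. The covariant derivatives of the unit fields $K/|K|$ and $\nabla\phi/|\nabla\phi|$ are bounded by $C\Lambda$, and so are $d\log|K|$ and $d\log v$. Also $v^2|\nabla^2\log v|\le C(1+|\omega|\Lambda^2)$. From \eqref{eq:S}, \eqref{eq:X} and the formulas of Gauss and O'Neill we get
\[
|X|\le C|\omega|\Lambda,\qquad v^4(|\cK|+\cS)\le C\big(1+|\omega|\Lambda^2\big).
\]

If $Z_0$ is a point, let $D=\{\phi>t\}$. If it is a sphere, let $D=\{t<\phi<t'\}$ with $t'$ close to $t_*$. Multiply \eqref{eq:identity} by a cutoff function of $|d\phi|/\epsilon$ that vanishes on $\{|d\phi|\le\epsilon\}$ and equals $1$ on $\{|d\phi|\ge2\epsilon\}$, and integrate over $D$. Since $|\nabla\log|d\phi||\le C\Lambda$, the error in the divergence theorem is at most
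\[
C\int_{D\cap\{\epsilon\le|d\phi|\le2\epsilon\}}|\omega|\Lambda^2\,dV_g ,
\]
which tends to $0$ with $\epsilon$. The set $\{\omega=0\}$ does not contribute to the left side, because $w$ and $\nabla w$ vanish almost everywhere on it. By Sard's theorem and the coarea formula, the term containing $\cK$ gives $4\pi\int\chi(s)s^{-2}ds$.

It remains to compute the flux through $Y_{t'}$ when $Z_0$ is a sphere. By Proposition \ref{prop:moment}(3), $\tilde g$ is smooth near $Z_0$. On $Z_0$ we have $\Theta=0$ and $\tilde\Delta\phi=-4\pi/\ell$. As $t'\to t_*$, the flux of $\phi^{-2}v\nabla v$ tends to $0$, and $\int_{Y_{t'}}\theta\wedge\mu\to\ell A$. So the flux of $X$ is
\[
-\int_{Y_{t'}}\big(\phi^{-2}\tilde\Delta\phi+2\phi^{-3}\Theta\big)\theta\wedge\mu+o(1)\longrightarrow\frac{4\pi A}{t_*^2}. \qedhere
\]
\end{proof}

\subsection{Gauss-Bonnet on the level sets}

For an edge $e$ and $t>0$, put
\[
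\epsilon_e(t)=\mathbf 1_{\{\phi(e^+)>t\}}-\mathbf 1_{\{\phi(e^-)>t\}}\in\{0,\pm1\}.
\]

\begin{lemma}\label{lem:GB}
For every regular value $t\in(0,t_*)$ we have $\chi(t)\le\sum_e\epsilon_e(t)\ell_e$. Equality holds if $g$ and $\omega$ are invariant under the whole torus.
\end{lemma}

\begin{proof}
Summing along the two chains of edges gives $\sum_e\epsilon_e=2$. If $\epsilon_e\ne0$, then $Y_t$ meets $S_e$, so it contains an orbit of period $\ell_e$.

Suppose first that $K$ is periodic, with period $\ell$. Then $Y_t/S^1$ is a closed connected oriented orbifold, and $\chi(t)$ is $\ell$ times its orbifold Euler characteristic. An orbit of period $\ell_e\le\ell$ is a cone point of order $\ell/\ell_e$. Therefore
\[
\chi(t)\le2\ell-\sum_e|\epsilon_e|(\ell-\ell_e)\le2\ell-\sum_e\epsilon_e(\ell-\ell_e)=\sum_e\epsilon_e\ell_e .
\]

Suppose next that $g$ and $\omega$ are torus invariant, which is automatic if $K$ is not periodic. Since $Y_t$ is connected, $Y_t/T^2$ is an interval, and $Y_t$ contains exactly two circle orbits of the torus. So exactly two of the numbers $\epsilon_e$ are nonzero, and both equal $1$.

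The transverse metric is $ds^2+f(s)^2dy^2$, where $dy$ is a translation invariant form on $T^2$ annihilating $K$. As $\cK=-f''/f$, the integral $2\pi\chi(t)$ is the sum of the values of $c|f'|$ at the two ends, where $c=|\int_{T^2}\theta\wedge dy|$. Let $\xi$ be the $2\pi$-periodic generator that vanishes on $S_e$. Then $c=2\pi\ell_e|dy(\xi)|$, and smoothness gives $|f'|\,|dy(\xi)|=1$ at that end. So this end contributes $\ell_e$ to $\chi(t)$.
\end{proof}

\section{The upper bound for $\lambda_{\ALF}$}\label{sec:proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:main}
Let $g$ be admissible, and let $(\omega,\phi)$ be given by Proposition \ref{prop:moment}. Then
\[
\cF_6(g,w)+\int_M\phi^{-2}\cS\,dV_{\tilde g}\le\cQ(g).
\]
\end{proposition}

\begin{proof}
We first replace $(g,\omega)$ by $(g_0,\omega_0)$ near infinity. Integrating $\omega-\omega_0$ along rays from infinity gives an invariant $1$-form $\alpha=O_\infty(r^{-1-\sigma})$ on the end, with $\omega-\omega_0=d\alpha$ and $\phi-\phi_0=\alpha(K)$. On the end, set
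\[
\omega_j=\omega_0+d(\zeta_j\alpha),\qquad \phi_j=\phi_0+\zeta_j\alpha(K),\qquad g_j'=g_0+\zeta_j(g-g_0),
\]
and extend these by $\omega$, $\phi$ and $g$. Then $\iota_K\omega_j=-d\phi_j$.

For large $j$, the form $\omega_j$ is nondegenerate on $\{r\ge j\}$. There we write $\omega_j=g_j'(B\cdot,\cdot)$, put $|B|=\sqrt{-B^2}$, and define
\[
g_j=(\det|B|)^{-1/4}\,g_j'(|B|\cdot,\cdot).
\]
The form $\omega_j$ is self-dual for $g_j$, and $g_j=g'_j$ wherever $\omega_j$ was already self-dual. So $g_j$ extends by $g$ to an invariant metric on $M$, which equals $g_0$ on $\{r\ge2j\}$.

The pairs $(g_j,w_j)$ satisfy the hypotheses of Lemma \ref{lem:cutoff}. Also $\partial_r\phi_j<0$ outside a compact set independent of $j$. Hence each level set of $\phi_j$ is either a level set of $\phi$ or a radial graph, and Section \ref{sec:identity} applies to $(g_j,\omega_j,\phi_j)$.

Take $t$ so small that $\{\phi_j=t\}$ lies in $\{r>2j\}$. By Lemma \ref{lem:GB} and \eqref{eq:periods}, the function $\chi$ of $g_j$ satisfies
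\begin{equation}\label{eq:P}
4\pi\int_t^{t_*}\frac{\chi(s)}{s^2}\,ds+\frac{4\pi A}{t_*^2}\le\frac{4\pi}{t}\sum_{e^-=\infty}\ell_e+\cP(g),
\end{equation}
where
\[
\cP(g)=
\begin{cases}
4\pi A\varrho_g^2-8\pi\ell\varrho_g&\text{if $Z$ is a sphere},\\[3pt]
\displaystyle-8\pi^2\sum_{p\in Z}\frac{a_p+b_p}{a_pb_p}\,\varrho_g(p)&\text{if $Z$ is finite}.
\end{cases}
\]
For $g_0$ we have equality in \eqref{eq:P}, and the left side of Proposition \ref{prop:integrated} is zero. The flux of $X$ through $Y_t$ is the same for $g_j$ and $g_0$, and $m_L(g_j)=0$ for large $L$. Subtracting the two identities therefore gives
\[
\cF_6(g_j,w_j)+\int_{\{r\le j\}}\phi^{-2}\cS\,dV_{\tilde g}\le\cP(g)-\cP(g_0).
\]
We let $j\to\infty$ using Lemma \ref{lem:cutoff}. It remains to check that $\cP(g)-\cP(g_0)=\cQ(g)$.

If $Z$ is a sphere, Lemma \ref{lem:relation} and $\varrho_0=\ell/4\pi-n$ give $\cP(g)=16\pi^2(\varrho_g^2-2\varrho_0\varrho_g)$, and the claim follows. If $Z$ is finite, write
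\[
\varrho_g-\varrho_0=\frac{(\varrho_g-\varrho_0)^2}{\varrho_g}-\varrho_0^2\,(\phi-\phi_0)\qquad\text{on }Z .
\]
By \eqref{eq:weights} and Lemma \ref{lem:relation}, the last term contributes zero to $\cP(g)-\cP(g_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:main},
\[
\lambda_{\ALF}(g,g_0)\le\cF_4(g,w)\le\cQ(g)-2\int_M|\nabla w|_g^2\,dV_g-\int_M\phi^{-2}\cS\,dV_{\tilde g}.
\]
The mass inequality follows from \eqref{eq:mlambda}, and equality in it implies $\lambda_{\ALF}=\cQ$.

If $\lambda_{\ALF}=\cQ$, then $w\equiv1$ and $\cS\equiv0$. So $\omega$ has no zeros, and $\tilde g=\phi^2g$ is K\"ahler. Moreover $u=1$ minimizes $\cF_4(g,\cdot)$, which gives $R_g=0$.

For the metrics \eqref{eq:family} we have
\[
g_b-g_0=-\frac{4\pi}{\ell}\Big(b-\frac{\ell}{4\pi}\Big)^2\,\frac{dr^2-\eta^2}{r}+O_\infty(r^{-2}).
\]
Hence $m(g_b,g_0)=-16\pi^2(b-\ell/4\pi)^2=-\cQ(g_b)$. The radii $b-n$ cover all $\varrho>0$ with $\varrho+2n>0$. By Lemma \ref{lem:relation}, no other radius occurs.
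\end{proof}

\subsection{Rigidity at fixed periods}

\begin{proof}[Proof of Theorem \ref{thm:pmt}]
The inequalities hold because $\cQ(g)=0$. Suppose that equality holds. We have just seen that $g$ is conformally K\"ahler, $R_g=0$ and $\cF_4(g,1)=0$.

Let $h$ be invariant and compactly supported, and put $g_s=g+sh$. The scalar curvature of $g_s$ is $O(s)$ and has compact support. For $\xi\in C_c^\infty(M)$ and small $s$, the Hardy inequality gives
\begin{align*}
\cF_4(g_s,1+\xi)&=\cF_4(g_s,1)+\int_M\big(4|\nabla\xi|^2+R_{g_s}(2\xi+\xi^2)\big)dV_{g_s}\\
&\ge-s\int_M\langle\Ric_g,h\rangle\,dV_g-Cs^2,
\end{align*}
with $C$ independent of $\xi$. On the other hand, Theorem \ref{thm:main} and Proposition \ref{prop:moment}(4) give
\[
\lambda_{\ALF}(g_s,g_0)\le\cQ(g_s)=O(s^2).
\]
Hence $\int\langle\Ric_g,h\rangle=0$. Taking $h=\zeta_j\Ric_g$ shows that $g$ is Ricci-flat.

If $W_g^+$ vanished, the K\"ahler metric $\phi^2g$ would be scalar-flat. Then $\phi$ would be harmonic for $g$, which is impossible since it has an interior maximum. So $g$ is Hermitian and not K\"ahler, and by \cite{Li23} it is again one of the metrics in Assumption \ref{ass}. If $Z$ is a sphere, then $g$ is Schwarzschild or Taub-bolt, according to the topology of $M$. Its scale is fixed by $\ell$.
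\end{proof}

\section{The Schwarzschild barrier and Ricci flow}\label{sec:flow}

\begin{lemma}\label{lem:capacity}
In the Schwarzschild case, \eqref{eq:capacity} holds for every admissible metric.
\end{lemma}

\begin{proof}
The Schwarzschild metric satisfies Assumption \ref{ass} for both orientations. So Proposition \ref{prop:moment} gives a self-dual form $\omega_+$ and an anti-self-dual form $\omega_-$, with moment maps $\phi_\pm$. By Lemma \ref{lem:relation} we may orient $Z$ so that $\int_Z\omega_\pm=\pm4\pi$. Polarize \eqref{eq:transgression} with $t=0$ and $\theta=\eta$, which is closed. For $i,j\in\{+,-\}$, Stokes' theorem gives
\[
\int_M\omega_i\wedge\omega_j=\ell\Big(\phi_i(Z)\int_Z\omega_j+\phi_j(Z)\int_Z\omega_i\Big).
\]
Since $\omega_+\wedge\omega_-=0$, we get $\phi_+(Z)=\phi_-(Z)$. Hence $\|\omega_\pm\|_{L^2}^2=8\pi\ell/\varrho_g$.

The period of a closed form over $Z$ is its pairing with a compactly supported Thom form. So the constraints in \eqref{eq:capacity} define a closed affine subspace of $L^2$, and there is a unique minimizer. It is harmonic and invariant. By Proposition \ref{prop:moment} it equals $x\omega_+-y\omega_-$ with $x+y=1$. The minimum is at $x=y=\frac12$, so $\cE(g)=4\pi\ell/\varrho_g$.
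\end{proof}

The energy $\cE$ is invariant under diffeomorphisms and conformal changes. If $C^{-1}g_1\le g_2\le Cg_1$, then
\begin{equation}\label{eq:quasi}
C^{-2}\cE(g_1)\le\cE(g_2)\le C^2\cE(g_1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
Theorem \ref{thm:main} gives $m(g)\ge\ell^2-(4\pi\varrho_g-\ell)^2$, which is the stated inequality. Equality holds for the metrics \eqref{eq:family} with $n=0$.

At the end of the path $m\le0$, so $\varrho_g\ge\ell/2\pi$ there. The radius is continuous along the path by \eqref{eq:quasi}, so it takes the value $\ell/4\pi$. Apply Theorem \ref{thm:pmt} at that point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flow}]
The field $K$ remains Killing by uniqueness of the flow \cite{CZ06}, and $R\ge0$ is preserved by the maximum principle. The proof of \cite[Theorem 3.1]{KO25} gives $\Ric_{g(t)}=O_\infty(r^{-2-\sigma})$, uniformly on compact time intervals. That proof is a maximum principle argument with radial weights, and it does not need the orbits at infinity to be closed.

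It follows that $g(t)-g(0)=O_\infty(r^{-2-\sigma})$. So $g(t)$ is admissible and has the same relative mass as $g(0)$. Theorem \ref{thm:main} now gives $\cQ(g(t))\ge\delta$. In the Schwarzschild case $\cQ=(4\pi\varrho_g-\ell)^2$, and the remaining assertions follow from Lemma \ref{lem:capacity} and \eqref{eq:quasi}.
\end{proof}

\section{A positive mass theorem for hyperk\"ahler ALF metrics}\label{sec:hk}

\begin{proof}[Proof of Theorem \ref{thm:hk}]
The metric $g_0$ has a parallel spinor $\psi_0$ of unit length. Identify the spinor bundles of different metrics as in \cite{BG92}. Then $|\nabla^g\psi_0|=O(r^{-1-\sigma})$, which is in $L^2$. Let $\cD$ be the Dirac operator of $g$.

Let $\psi=\psi_0+\xi$ with $\xi$ compactly supported. For the metric $g_0+\zeta_j(g-g_0)$, the spinor $\psi$ is parallel near infinity, so the Lichnerowicz formula integrates without a boundary term. Letting $j\to\infty$ as in Lemma \ref{lem:cutoff}, we obtain
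\begin{equation}\label{eq:witten}
\cF_4(g,|\psi|)+4\int_M\big(|\nabla\psi|^2-|\nabla|\psi||^2\big)dV_g=4\int_M|\cD\psi|^2\,dV_g .
\end{equation}

Since $g$ is complete and $R_g\ge0$, every $L^2$ harmonic spinor is parallel, and hence zero. So $\cD$ maps the compactly supported spinors onto a dense subspace of $L^2$. Choose $\psi_i=\psi_0+\xi_i$ with $\cD\psi_i\to0$ in $L^2$. We have
\[
\|\nabla(\xi_i-\xi_j)\|_{L^2}\le\|\cD(\xi_i-\xi_j)\|_{L^2}.
\]
By the Hardy inequality, $\nabla\xi_i$ and $\xi_i/r$ therefore converge in $L^2$. The limit $\psi$ of the $\psi_i$ is not zero, because $\psi_0/r\notin L^2$.

Splitting $\nabla\psi_i$ into its twistor and Dirac parts gives the refined Kato inequality
\[
|\nabla|\psi_i||\le\tfrac{\sqrt3}{2}|\nabla\psi_i|+\tfrac14|\cD\psi_i| .
\]
Insert $\psi_i$ in \eqref{eq:witten} and let $i\to\infty$. With \eqref{eq:mlambda} we find
\[
-m(g,g_0)\le\lambda_{\ALF}(g,g_0)\le-\int_M|\nabla\psi|^2\,dV_g\le0 .
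\]
If $m$ or $\lambda_{\ALF}$ vanishes, then $\psi$ is a nonzero parallel spinor, and $g$ is hyperk\"ahler.

Conversely, if $g$ is hyperk\"ahler, we may exchange the roles of $g$ and $g_0$. Since $\sigma>\frac12$, we have $m(g_0,g)=-m(g,g_0)$. So $m(g,g_0)=0$, and the last display gives $\lambda_{\ALF}(g,g_0)=0$.
\end{proof}

\appendix
\section{Compact Hermitian Einstein metrics}

Let $(M,g_0)$ be the Page metric or the Chen-LeBrun-Weber metric. As before, $M$ is simply connected and toric, $\phi_0^2g_0$ is K\"ahler with K\"ahler form $\omega_0$, and $\phi_0>0$ is the moment map of a Killing field $K$. We write $Y$ for the Yamabe constant.

\begin{theorem}
Let $g$ be a $K$-invariant metric for which the harmonic representative $\omega$ of $[\omega_0]$ is self-dual. Then $Y([g])\le Y([g_0])$.
\end{theorem}

\begin{proof}
Write $\omega=\omega_0+d\alpha$ with $\alpha$ invariant, and put $\phi=\phi_0+\alpha(K)$. Then $\phi=\phi_0$ on the zero set of $K$. The proof of Lemma \ref{lem:max} shows that every component of $\{\phi\ne t\}$ contains the maximum set or the minimum set of $\phi_0$. As in Proposition \ref{prop:moment}, it follows that $\phi$ has the same range as $\phi_0$, that its regular level sets are connected, and that $\omega\ne0$ on the fixed spheres.

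Now integrate \eqref{eq:identity} over $M$ as in Proposition \ref{prop:integrated}. The contributions of the fixed spheres and the bounds of Lemma \ref{lem:GB} are the same for $g$ and $g_0$, and $g_0$ attains those bounds. Therefore
\[
\int_M\big(6|\nabla w|^2+R_gw^2\big)dV_g\le\int_MR_{g_0}\,dV_{g_0}.
\]

Next, $\int w^4dV_g=\frac12\int\phi^{-4}\omega^2$. Along the linear path $(\omega_s,\phi_s)$ from $(\omega_0,\phi_0)$ to $(\omega,\phi)$, the derivative of $\phi_s^{-4}\omega_s^2$ is the exact form $2\,d(\phi_s^{-4}\alpha\wedge\omega_s)$, because $\iota_K(\alpha\wedge\omega_s^2)=0$. So $\int w^4dV_g$ is the volume of $g_0$. The claim follows, since the Einstein metric $g_0$ realizes its Yamabe constant.
\end{proof}

\end{document}
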